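\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\mathbf{Var}_{p,\mathcal E}}
\newcommand{\W}{W^{1,p}(\mathcal E)}

\title{A linear proof of the Gagliardo-Nirenberg inequality on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a Dirichlet space with an ultracontractive heat semigroup, an $L^p$
pseudo-Poincar\'e inequality implies a Gagliardo-Nirenberg inequality for the
semigroup based Sobolev and BV classes. We prove this theorem of P.~Alonso Ruiz
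and F.~Baudoin by summing one geometric series, without truncations, level sets
or weak type estimates. Cut-offs are used only for the Sobolev and
Trudinger-Moser endpoints and, when $p=1$, to make the constant independent of
the dimension. We give short direct proofs of these statements too, so that the
whole family of inequalities, global and localized, is obtained in a
self-contained way.
\end{abstract}

\tableofcontents

\section{Introduction}

Gagliardo-Nirenberg inequalities bound a Lebesgue norm of a function by a
product of powers of its energy and of another Lebesgue norm. On fractals and
other singular spaces there may be no gradient with which to define an $L^p$
energy. A Dirichlet form, however, always comes with a heat semigroup
$\{P_t\}_{t\ge0}$, and the latter was used in~\cite{ABCRST} to build a scale of
Besov classes. At the critical exponent $\alpha_p$ of this scale one finds a
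Sobolev class $\W$ and a $p$-variation $\Var$.

\medskip

The main result of P.~Alonso Ruiz and F.~Baudoin in~\cite{AB} states that the
heat kernel bound $p_t(x,y)\le C_ht^{-\beta}$ and the pseudo-Poincar\'e
inequality $\|f-P_tf\|_p\le C_pt^{\alpha_p}\Var(f)$ imply
\begin{equation}\label{E:GN}
\|f\|_q\le c_p\,C_p^{\theta}\,C_h^{1-\theta}\,\Var(f)^{\theta}\,\|f\|_1^{1-\theta},
\qquad q=p\Big(1+\frac{\alpha_p}{\beta}\Big),\quad
\theta=\frac{\beta}{\beta+\alpha_p}.
\end{equation}
Their proof follows the truncation method of V.~Maz'ya~\cite{Maz}, as developed
by D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste~\cite{BCLS}; see
also~\cite{Led,SC}. It establishes a weak type estimate, applies it to each
dyadic cut-off of $|f|$, controls the sum of the variations of the cut-offs by a
separate lemma, and reassembles $\|f\|_q$ from the level sets. The other
Gagliardo-Nirenberg inequalities and the Trudinger-Moser inequality are then
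imported from~\cite{BCLS}. The recent work on graphs by P.~Alonso Ruiz,
F.~Baudoin and L.~Chen~\cite{ABC} also relies on this method.

\medskip

The point of the present paper is that~\eqref{E:GN} requires none of these
steps. The exponent $q$ is always strictly subcritical, in the sense that
$\frac1q>\frac1p-\frac{\alpha_p}{\beta}$. Consequently, in the identity
\[
P_uf-P_tf=P_u(f-P_{t-u}f),\qquad 0<u<t,
\]
the gain from the pseudo-Poincar\'e inequality exceeds the cost of mapping $L^p$
to $L^q$ by $P_u$, as long as $u$ and $t$ are comparable and small. Summing along
a geometric sequence of times bounds $\|f-P_tf\|_q$, and~\eqref{E:GN} follows by
choosing $t$. The hypothesis is applied to the single function $f$, and the
definition of $\Var$ plays no role.

\medskip

Summation over scales is of course a classical tool. It is how embeddings between
Euclidean Besov spaces are proved, see~\cite[Section 6.5]{BL}, and function
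spaces of this kind attached to a semigroup were studied by T.~Coulhon and
L.~Saloff-Coste~\cite{CSC}. The closest argument we know is the proof of the
subcritical inequalities in $\mathbb R^n$ by T.~Ozawa and T.~Takeuchi~\cite{OT},
which combines the formula $f=e^{t\Delta}f-\int_0^t\Delta e^{u\Delta}f\,du$ with
gradient bounds for the heat semigroup; see also~\cite{GGS}. The identity above
replaces both the generator and the gradient. What we add to these ideas is the
observation that they prove the theorem of~\cite{AB} under its own hypotheses.

\medskip

The paper is organized as follows: Section~\ref{S:framework} fixes the setting.
Section~\ref{S:GN} proves~\eqref{E:GN} for every $p\ge1$, see
Theorem~\ref{T:GN}, with $c_p\le 6p/(p-1)$ if $p>1$ and
$c_1\le6(1+\beta/\alpha_1)$. This proof does not depend on anything that comes
after it. Section~\ref{S:endpoint} treats the Sobolev and Trudinger-Moser
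inequalities, for which we do use cut-offs. It also recovers a feature of the
proof in~\cite{AB} that the linear argument cannot provide, namely that $c_1$ may
be chosen independently of $\alpha_1$ and $\beta$. Finally,
Section~\ref{S:local} shows that the same proofs give the localized inequalities.

\subsection*{Notations}

We write $\|\cdot\|_r$ for the norm of $L^r(X,\mu)$ and $r'=r/(r-1)$ for the
conjugate exponent. Statements of~\cite{AB} are numbered as in the preprint of
January 2020.

\section{Framework and preliminaries}\label{S:framework}

Let $(X,\mu,\mathcal E,\mathcal F)$ be a Dirichlet space with $\sigma$-finite
measure $\mu$. Its heat semigroup $\{P_t\}_{t\ge0}$ is assumed to be
conservative and to have a heat kernel $p_t(x,y)$. Each $P_t$ is a contraction of
$L^s(X,\mu)$ for $1\le s\le\infty$. An exponent $1\le p<\infty$ is fixed once and
for all.

\subsection{Sobolev and BV classes}

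For $f\in L^p(X,\mu)$ and $t>0$, let
\[
E_t(f):=\Big(\int_X\int_X|f(x)-f(y)|^p\,p_t(x,y)\,d\mu(x)\,d\mu(y)\Big)^{1/p}.
\]

\begin{definition}[\cite{ABCRST,AB}]
The Besov class $\mathbf B^{p,\alpha}(X)$ consists of the $f\in L^p(X,\mu)$ with
$\limsup_{t\to0^+}t^{-\alpha}E_t(f)<\infty$. Let $\alpha_p$ be the supremum of
the $\alpha>0$ for which this class contains a non-constant function. Then
\[
\W:=\mathbf B^{p,\alpha_p}(X),\qquad
\Var(f):=\liminf_{t\to0^+}t^{-\alpha_p}E_t(f).
\]
\end{definition}

For $p=1$ this class is called $BV(\mathcal E)$ in~\cite{AB}; we use the same
symbol for all $p$. All that we need about $\alpha_p$ is that it is a positive
real number.

\subsection{Ultracontractivity and the pseudo-Poincar\'e inequality}

The following two conditions are the hypotheses of~\cite[Theorem 4.1]{AB}. They
are in force in Sections~\ref{S:GN} and~\ref{S:endpoint}.
\begin{itemize}
\item \textbf{Condition} $(\mathrm U)$. For some $C_h,\beta>0$ and all $t>0$, one
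has $p_t(x,y)\le C_ht^{-\beta}$ almost everywhere.
\item \textbf{Condition} $(\mathrm{PPI}_p)$. For some $C_p>0$, all $t>0$ and all
$f\in\W$, one has $\|f-P_tf\|_p\le C_pt^{\alpha_p}\Var(f)$.
\end{itemize}
We abbreviate
\[
\gamma:=\frac{\alpha_p}{\beta},\qquad h(t):=C_ht^{-\beta},\qquad
N(f):=C_p\Var(f).
\]
The function $h$ maps $(0,\infty)$ onto itself, and $(\mathrm{PPI}_p)$ reads
\begin{equation}\label{E:PPI}
\|f-P_tf\|_p\le t^{\alpha_p}N(f)=C_h^\gamma\,h(t)^{-\gamma}N(f).
\end{equation}
Condition $(\mathrm U)$ gives the usual smoothing estimate
\begin{equation}\label{E:smooth}
\|P_tg\|_r\le h(t)^{\frac1s-\frac1r}\|g\|_s,
\qquad 1\le s\le r\le\infty,\quad s<\infty.
\end{equation}
Indeed, $|P_tg|^s\le P_t|g|^s\le h(t)\|g\|_s^s$ by Jensen's inequality, and
$\|P_tg\|_r\le\|P_tg\|_\infty^{1-s/r}\|P_tg\|_s^{s/r}$. Note also that $N(f)=0$
forces $f=0$, because then $\|f\|_\infty=\|P_tf\|_\infty\le h(t)^{1/p}\|f\|_p$
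for all $t>0$.

\section{Gagliardo-Nirenberg inequalities}\label{S:GN}

\subsection{The main inequality}

\begin{theorem}\label{T:GN}
Let $p\ge1$ and assume $(\mathrm U)$ and $(\mathrm{PPI}_p)$. Set
$q=p(1+\frac{\alpha_p}{\beta})$ and $\theta=\frac{\beta}{\beta+\alpha_p}$. Then,
for every $f\in\W$,
\[
\|f\|_q\le c_p\,C_p^{\theta}\,C_h^{1-\theta}\,\Var(f)^{\theta}\,\|f\|_1^{1-\theta},
\]
where $c_p=2(3q')^\theta$. In particular, $c_p\le6p'$ for $p>1$, and
$c_1\le6(1+\beta/\alpha_1)$.
\end{theorem}

The proof consists in observing that~\eqref{E:PPI} improves itself from $L^p$ to
every subcritical $L^r$.

\begin{lemma}\label{L:sum}
Let $p\le r\le\infty$ be such that
$\varepsilon:=1-\frac1\gamma\big(\frac1p-\frac1r\big)>0$. Then, for every
$f\in\W$ and $t>0$,
\[
\|f-P_tf\|_r\le\frac3\varepsilon\,C_h^\gamma\,h(t)^{-\gamma\varepsilon}N(f).
\]
\end{lemma}

\begin{proof}
Let $t_k=2^{-k/\alpha_p}t$ for $k\ge0$, so that $h(t_k)^\gamma=2^kh(t)^\gamma$.
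Since $P_{t_k}f\to f$ in $L^p$ by~\eqref{E:PPI}, we have
\[
f-P_tf=\sum_{k\ge1}u_k,\qquad
u_k:=P_{t_k}f-P_{t_{k-1}}f=P_{t_k}\big(f-P_{t_{k-1}-t_k}f\big),
\]
and in particular $|f-P_tf|\le\sum_k|u_k|$ almost everywhere.
By~\eqref{E:smooth} and~\eqref{E:PPI},
\[
\|u_k\|_r\le h(t_k)^{\gamma(1-\varepsilon)}\,t_{k-1}^{\alpha_p}\,N(f)
=2^{1-k\varepsilon}\,C_h^\gamma\,h(t)^{-\gamma\varepsilon}N(f).
\]
Finally,
$\sum_{k\ge1}2^{1-k\varepsilon}=\frac{2}{2^\varepsilon-1}
\le\frac{2}{\varepsilon\log2}\le\frac3\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GN}]
We may assume $0<\|f\|_1<\infty$, hence $N(f)>0$. Since
$\frac1p-\frac1q=\frac\gamma q$, Lemma~\ref{L:sum} applies to $r=q$ with
$\varepsilon=1/q'>0$. Together with~\eqref{E:smooth} for $s=1$, it gives
\[
\|f\|_q\le\|f-P_tf\|_q+\|P_tf\|_q
\le 3q'\,C_h^\gamma N(f)\,\tau^{-\gamma}+\tau\|f\|_1,
\qquad\tau:=h(t)^{1/q'}.
\]
Choose $t$ so that the last two terms are equal. As $\theta=1/(1+\gamma)$, we get
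\[
\|f\|_q\le2\big(3q'\,C_h^\gamma N(f)\big)^{\theta}\|f\|_1^{1-\theta},
\]
which is the claim because $\gamma\theta=1-\theta$.
\end{proof}

\subsection{Other exponents}

Nothing above is specific to the pair of exponents $(q,1)$. The last assertion of
the next result is~\cite[Corollary 4.4]{AB}.

\begin{corollary}\label{C:GN}
Let $r$ and $\varepsilon$ be as in Lemma~\ref{L:sum} and let $1\le s<r$. Define
$\vartheta\in(0,1)$ by
$\frac1r=\vartheta\big(\frac1p-\gamma\big)+\frac{1-\vartheta}{s}$. Then, for every
$f\in\W$,
\[
\|f\|_r\le2\big(3\varepsilon^{-1}C_h^\gamma N(f)\big)^{\vartheta}\,
\|f\|_s^{1-\vartheta}.
\]
If $p\alpha_p>\beta$, one may take $r=\infty$. This gives
$\|f\|_\infty\le C\,\Var(f)^\vartheta\|f\|_s^{1-\vartheta}$ with
$\vartheta=\frac{p\beta}{p\beta+s(p\alpha_p-\beta)}$ and $C$ independent of $s$.
\end{corollary}

\begin{proof}
Put $a=\gamma\varepsilon=\frac1r-\frac1p+\gamma$ and $b=\frac1s-\frac1r$. Both are
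positive, and $\vartheta=b/(a+b)$. By Lemma~\ref{L:sum} and~\eqref{E:smooth},
\[
\|f\|_r\le3\varepsilon^{-1}C_h^\gamma N(f)\,h(t)^{-a}+h(t)^b\|f\|_s,
\]
and we again make the two terms equal. For $r=\infty$ one can take
$C=2\max\{1,3\varepsilon^{-1}C_h^\gamma C_p\}$.
\end{proof}

\begin{remark}\label{R:Besov}
These proofs apply to any $\alpha>0$ and any single function $f\in L^p(X,\mu)$
such that $\|f-P_tf\|_p\le At^\alpha$ for all $t>0$, with $(\alpha,A)$ in place
of $(\alpha_p,N(f))$. By Jensen's inequality, $A=\sup_{t>0}t^{-\alpha}E_t(f)$ is
admissible. With this seminorm, the inequalities therefore hold on every class
$\mathbf B^{p,\alpha}(X)$ under $(\mathrm U)$ alone.
\end{remark}

\subsection{An example}\label{S:example}

The following example marks the limits of an argument that uses only the
assumption of Remark~\ref{R:Besov}. Consider the heat semigroup of $\mathbb R$,
for which $\beta=\frac12$ and $C_h=(4\pi)^{-1/2}$. Let $p=1$, $0<\gamma<1$ and
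$f(x)=|x|^{\gamma-1}\mathbf 1_{\{|x|<1\}}$. Since $f$ is even and non-increasing in
$|x|$,
\[
\|f(\cdot+y)-f\|_1=2\int_{-|y|/2}^{|y|/2}f\,dx\le\frac4\gamma|y|^\gamma.
\]
Averaging in $y$ gives $\|f-P_tf\|_1\le\frac8\gamma t^{\gamma/2}$, so the
assumption holds with $\alpha=\gamma\beta$ and $A=8/\gamma$. Now
$\|f\|_1=2/\gamma$ and $\|f\|_q^q=2/\gamma^2$ for $q=1+\gamma$. Hence, in this
generality, the constant must grow like $1/\gamma\sim q'$ as $\gamma\to0$, which
is the growth found in Theorem~\ref{T:GN}. Moreover
$f\notin L^{1/(1-\gamma)}(\mathbb R)$, so the Sobolev endpoint $\varepsilon=0$
fails in this generality.

\section{Sobolev and Trudinger-Moser inequalities}\label{S:endpoint}

To reach the endpoints we use the definition of $\Var$ for the first time. The
method in this section is Maz'ya's truncation, as in~\cite{BCLS,Led,AB}; for other
elementary implementations see~\cite{MP,MM}. We need only one estimate between
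two levels.

\subsection{Cut-offs}

For $f\in\W$, $\lambda>0$ and $0\le a<b<\infty$, set
\[
m(\lambda):=\mu(\{|f|>\lambda\})<\infty,\qquad
f_{a,b}:=\min\{(|f|-a)_+,\,b-a\},\qquad K:=2(2C_h)^\gamma.
\]

\begin{lemma}\label{L:cut}
Every $f_{a,b}$ belongs to $\W$. If $(a_k,b_k)$ are countably many pairwise
disjoint intervals, then
\begin{equation}\label{E:add}
\sum_kN(f_{a_k,b_k})^p\le N(f)^p.
\end{equation}
Moreover, for $0<a<b$,
\begin{equation}\label{E:levels}
(b-a)\,m(b)^{1/p}\le K\,m(a)^\gamma\,N(f_{a,b}).
\end{equation}
\end{lemma}

\begin{proof}
Write $f_k=f_{a_k,b_k}$. The number $|f_k(x)-f_k(y)|$ is the length of the part of
$(a_k,b_k)$ lying between $|f(x)|$ and $|f(y)|$. Therefore
\[
\sum_k|f_k(x)-f_k(y)|^p\le\Big(\sum_k|f_k(x)-f_k(y)|\Big)^p\le|f(x)-f(y)|^p,
\]
and likewise $\sum_kf_k^p\le|f|^p$. Thus $f_k\in L^p(X,\mu)$ and
$\sum_kE_t(f_k)^p\le E_t(f)^p$. This gives $f_k\in\W$ and, by Fatou's lemma for
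sums,~\eqref{E:add}.

For~\eqref{E:levels} we may assume $m(a)>0$. Let $g=f_{a,b}$ and choose $t$ with
$h(t)=1/(2m(a))$. Since $\|g\|_1\le(b-a)m(a)$, \eqref{E:smooth} gives
$|P_tg|\le(b-a)/2$, whereas $g=b-a$ on $\{|f|>b\}$. By~\eqref{E:PPI},
\[
\frac{b-a}2\,m(b)^{1/p}\le\|g-P_tg\|_p\le\big(2C_hm(a)\big)^\gamma N(g).\qedhere
\]
\end{proof}

\subsection{Sobolev}

With dyadic levels, Lemma~\ref{L:cut} yields a shortened form of the argument
of~\cite{Led,AB}.

\begin{proposition}\label{P:dyadic}
Let $1\le s<\infty$ and $r=p(1+s\gamma)$. For every $f\in\W\cap L^s(X,\mu)$,
\[
\|f\|_r^r\le4^rK^pN(f)^p\,\|f\|_s^{r-p}.
\]
\end{proposition}

\begin{proof}
Apply~\eqref{E:levels} with $a=2^k$, $b=2^{k+1}$, and use
$m(2^k)\le2^{-ks}\|f\|_s^s$. Since $sp\gamma=r-p$,
\[
2^{kr}m(2^{k+1})\le K^p\,\|f\|_s^{r-p}\,N(f_{2^k,2^{k+1}})^p.
\]
Sum over $k\in\mathbb Z$ using~\eqref{E:add}, and note that
$\|f\|_r^r\le\sum_k2^{(k+2)r}m(2^{k+1})$.
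\end{proof}

The choice $s=r$ gives~\cite[Corollary 4.2]{AB}.

\begin{corollary}\label{C:Sobolev}
Assume $p\alpha_p<\beta$ and let $p^*=\frac{p\beta}{\beta-p\alpha_p}$. If
$r,s\in[1,\infty]$ and $\vartheta\in(0,1]$ satisfy
$\frac1r=\frac\vartheta{p^*}+\frac{1-\vartheta}s$, then for every $f\in\W$,
\[
\|f\|_r\le\big(4^{p^*/p}K\,N(f)\big)^\vartheta\,\|f\|_s^{1-\vartheta}.
\]
\end{corollary}

\begin{proof}
By H\"older's inequality it suffices to treat $\vartheta=1$. We have
$p^*=p(1+p^*\gamma)$, and $f_{0,n}=\min\{|f|,n\}$ lies in
$L^p\cap L^\infty\subset L^{p^*}$. Proposition~\ref{P:dyadic} with $s=r=p^*$ gives
$\|f_{0,n}\|_{p^*}\le4^{p^*/p}KN(f_{0,n})\le4^{p^*/p}KN(f)$. Let $n\to\infty$.
\end{proof}

The choice $s=1$ removes the dependence of $c_1$ on $\beta/\alpha_1$. For
comparison, the constant computed in~\cite{AB} is $8(2p+2)^\theta$.

\begin{corollary}\label{C:constant}
Theorem~\ref{T:GN} also holds with $c_p=8$.
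\end{corollary}

\begin{proof}
For $s=1$ one has $r=q$, $p/q=\theta$ and $4K^\theta=8C_h^{1-\theta}$.
\end{proof}

\subsection{Trudinger-Moser}

When $p\alpha_p=\beta$, we use equally spaced levels and multiply the
estimates~\eqref{E:levels} instead of adding them. This proves Corollaries 4.6
and 4.7 of~\cite{AB} together; their normalization $\Var(f)=1$ is recovered by
applying (ii) below to $f/C_p$.

\begin{corollary}\label{C:TM}
Assume $p\alpha_p=\beta$ and let $f\in\W$.
\begin{itemize}
\item[\rm(i)] If $p=1$, then $\|f\|_\infty\le2K\,N(f)$.
\item[\rm(ii)] If $p>1$ and $N(f)\le1$, then, with $c=\frac12(1+2K)^{-p'}$,
\[
\int_X\big(e^{c|f|^{p'}}-1\big)\,d\mu\le10\,\|f\|_1.
\]
\end{itemize}
\end{corollary}

\begin{proof}
By homogeneity we may assume $N(f)\le1$ in both cases. Fix $a>0$ and $n\ge1$, and
set $a_j=a+2Kn^{-1/p}j$ and $x_j=N(f_{a_j,a_{j+1}})^p$. Since $p\gamma=1$,
\eqref{E:levels} reads $m(a_{j+1})\le2^{-p}\,n\,x_j\,m(a_j)$. By the
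arithmetic-geometric mean inequality and~\eqref{E:add},
$\prod_{j=0}^{n-1}(nx_j)\le\big(\sum_{j=0}^{n-1}x_j\big)^n\le1$. Hence
\begin{equation}\label{E:tail}
m\big(a+2Kn^{1-\frac1p}\big)\le2^{-n}m(a).
\end{equation}
If $p=1$, letting $n\to\infty$ gives $m(a+2K)=0$ for all $a>0$, which is (i).

If $p>1$, let $\lambda_n=1+2Kn^{1/p'}$ for $n\ge0$. Then
$c\lambda_{n+1}^{p'}\le\frac{n+1}2$, and $m(\lambda_n)\le2^{-n}m(1)$
by~\eqref{E:tail}. Therefore
\[
\int_{\{|f|>1\}}e^{c|f|^{p'}}d\mu\le\sum_{n\ge0}e^{\frac{n+1}2}\,2^{-n}m(1)
\le10\,m(1)\le10\int_{\{|f|>1\}}|f|\,d\mu.
\]
On $\{|f|\le1\}$ one has $e^{c|f|^{p'}}-1\le e^{|f|/2}-1\le|f|$, and (ii) follows.
\end{proof}

\section{Localized versions}\label{S:local}

On compact or negatively curved spaces, the two conditions may be available only
for small times. As in~\cite[Section 4.2]{AB} and~\cite[Section 3.3]{SC}, this
costs an additional $L^p$ term. The next result contains Theorem 4.8 and
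Corollaries 4.9 and 4.11--4.13 of~\cite{AB}.

\begin{theorem}\label{T:local}
Let $R>0$. Assume that $(\mathrm U)$ and $(\mathrm{PPI}_p)$ hold for $0<t<R$, the
latter with a constant $C_p(R)$. Then Theorem~\ref{T:GN} and
Corollaries~\ref{C:GN}, \ref{C:Sobolev}, \ref{C:constant} and~\ref{C:TM} remain
true when $N(f)=C_p\Var(f)$ is replaced by
\[
N_R(f):=R^{-\alpha_p}\|f\|_p+C_p(R)\Var(f).
\]
\end{theorem}

\begin{proof}
Set $Q_t=P_t$ for $t<R$ and $Q_t=0$ for $t\ge R$. Then~\eqref{E:smooth}
and~\eqref{E:PPI} hold for all $t>0$ with $Q_t$ and $N_R$ in place of $P_t$ and
$N$, because $\|f\|_p\le t^{\alpha_p}N_R(f)$ when $t\ge R$. Besides these two
estimates, the proofs used only the following two facts.

The first is the formula for $u_k$ in Lemma~\ref{L:sum}. For $0<u<t$ we still
have $Q_uf-Q_tf=Q_u(f-Q_vf)$ for some $0<v\le t$: take $v=t-u$ if $t<R$, and $v=t$
otherwise. This gives the same bound on $\|u_k\|_r$.

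The second is~\eqref{E:add}. The proof of Lemma~\ref{L:cut} shows that both
$\|\cdot\|_p$ and $\Var$ satisfy it, hence so does $N_R$ by Minkowski's inequality
in $\ell^p$.
\end{proof}

\begin{remark}
The resulting constant $\min\{8,2(3q')^\theta\}$ is at most $4^{1+\theta}$. Use
the first value if $\theta\ge\frac12$, and the second otherwise, when $q'<2$. In
particular it does not exceed the constant $4p(2p+2)^\theta$ stated
in~\cite[Theorem 4.8]{AB}.
\end{remark}

\end{document}
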